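\documentclass[12pt]{article}
\usepackage{amsmath,cite}
\def\J{$J/\psi$}
\def\C{c{\bar c}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\av#1{\langle #1 \rangle}
\def\E{{\rm E}}

\begin{document}

\parindent=0pt

{\small Claude. Autonomous unpublished manuscript}

\vskip0.9cm

\centerline{{\Large \bf Calibrating Quarkonium Survival}}
\medskip
\centerline{{\Large \bf in the Presence of Regeneration}}

\vskip0.7cm

\centerline{\bf Abstract}

\medskip

The ratio of hidden to open heavy flavor measures quarkonium survival in
nuclear collisions only as long as quarks from different hard scatterings do
not bind. We show how survival can be determined when they do. Correlations of
quarkonia with open heavy flavor and with control probes give the quarkonium
yield as a function of the heavy quark abundance, in an unchanged medium. At
vanishing abundance, this is the survival probability of a single pair. The
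relation is exact for any binding dynamics and any distribution of collision
geometries. Besides independent production, it requires one condition on the
controls, which is necessary and can be tested on the data. For the usual linear
plus quadratic formation law, it reduces to a correction factor fixed by the mean
number of open heavy flavor hadrons accompanying a quarkonium.

\vskip1cm

The use of the \J~as a probe of deconfinement rests on a statement about one
$\C$ pair: in a hot medium, it is less likely to end up bound than in the vacuum
\cite{MS}. To check this, one must know how many pairs there were to begin
with. Satz therefore proposed open charm as the reference \cite{Satz}, following
earlier work with Sridhar \cite{Sridhar}. If a nuclear collision contains $N$
charm pairs and yields $N_\psi$ \J's, his survival probability is
\be
S = {1\over g}\,{\av{N_\psi}\over \av{N}},
\label{satz}
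\ee
where the brackets denote event averages and $g$ is the fraction of pairs
which give a \J~in $pp$ collisions. We shall speak of charm and the
\J~throughout, but $N_\psi$ may count any quarkonium state, with or without
feed-down, in any kinematic window.

\medskip

A \J~can, however, arise in two ways. Its quark and antiquark may come from the
same hard scattering ({\sl diagonal} formation), or from two different ones
({\sl off-diagonal} formation, or regeneration) \cite{PBM,Thews}. The ratio
(\ref{satz}) adds the two. The value $S=1$ can mean that the medium does
nothing, or that it destroys every primary \J~and forms equally many new ones.
Moreover, the off-diagonal yield grows quadratically with the number of pairs,
so that a change of this number by shadowing no longer cancels in $S$.

\medskip

The \J~to $D^0$ ratio has by now been measured at the LHC \cite{ALICE}. Its
division into the two components is still taken from models, which differ
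considerably in their treatment of regeneration \cite{RRTF,ABE}. Two more
direct tests have been suggested. One can look for the quadratic growth as a
function of centrality \cite{Thews2}, but then the medium changes together
with the charm abundance. Closest to our approach, Basu, Christiansen, Ohlson and
Silvermyr \cite{Basu} noted that a regenerated \J~leaves two charmed partners
behind, and proposed the resulting azimuthal correlation as a signature. They
estimated its shape in a simulation and noted that it would disappear for fully
thermalized charm. To our knowledge, there is so far no relation which gives the
survival probability itself in terms of measured quantities. We shall derive
one here.

\medskip

Let us first specify what is to be measured. We denote by $\omega$ the state of
a collision apart from its charm: the impact parameter, the positions of the
nucleons, their parton densities, the medium they produce. Averages at fixed
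$\omega$ are written $\av{\ldots}_\omega$, and averages over $\omega$ are
written $\E[\ldots]$. The distribution of $\omega$ is arbitrary and unknown. A
centrality selection is allowed if it depends only on $\omega$, as for a
selection by spectators. Our first assumption is the standard one for hard
production.

\medskip

(i) {\sl At fixed $\omega$, the pairs are produced independently, one per
scattering, and their number is conserved. Thus $N$ has a Poisson
distribution, with some bounded mean $\lambda(\omega)>0$.}

\medskip

Everything that happens afterwards enters through $\psi_n(\omega)$, the mean
number of \J's in a collision of type $\omega$ containing $n$ pairs. The pairs
may lose energy, interact with each other, bind and dissociate repeatedly, and
evolve classically or quantum mechanically. Charm conservation gives
$\psi_n\le n$; to admit also the idealized quadratic law, we require only
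$0\le\psi_n\le Cn^2$ with some constant $C$.

\medskip

Imagine now that all charm production rates are multiplied by a factor $t$,
with $\omega$ left as it is. The \J~yield, divided by $t$, becomes
\be
\phi_t(\omega) = {1\over t}\sum_{n\ge1} e^{-t\lambda}\,
{(t\lambda)^n\over n!}\,\psi_n(\omega).
\label{phi}
\ee
This function and its $t$-derivatives are bounded for $0\le t\le1$, uniformly
in $\omega$. The ratio (\ref{satz}) turns into
\be
S(t) = {\E[\phi_t]\over g\,\E[\lambda]},
\label{St}
\ee
with $S(1)=S$. At the other end, only the term $n=1$ remains, and we have
\be
P \equiv S(0) = {1\over g}\,{\E[\lambda\,\psi_1]\over \E[\lambda]} .
\label{P}
\ee
This is the probability for a pair, left alone in the actual medium, to
emerge as a \J, relative to that in $pp$ collisions. It is the quantity obtained
from single-pair evolution equations \cite{ABE}, and like these it includes the
rebinding of the original partners. We take it as the {\sl survival
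probability}. A uniform shadowing factor $c$ changes $S$ into $S(c)$, but it
leaves $P$ as it is.

\medskip

How can one measure at $t\neq1$? The charm cross section cannot be adjusted, but
the number of pairs fluctuates from event to event, and we can give more weight
to the events with fewer pairs. Summing over the Poisson distribution, we find
\be
\av{t^N}_\omega = {1\over G_t}, \qquad
\av{N_\psi\, t^{N-1}}_\omega = {\phi_t\over G_t}, \qquad
G_t(\omega)\equiv e^{(1-t)\lambda(\omega)} .
\label{tilt}
\ee
Here $0^0=1$, and events with $N=0$ do not contribute to the second average.
If all collisions had the same $\lambda$, this would solve the problem. In
reality, the factor $1/G_t$ favors the more peripheral collisions, and so the
weighting changes the medium as well.

\medskip

This effect is as large as the signal. An off-diagonal \J~is accompanied by one
additional pair, formed by its two partners. But even for $\psi_n=gn$, with no
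medium effect at all, the number of other pairs seen with a \J~exceeds the
average by
\be
{\av{N_\psi(N-1)}\over\av{N_\psi}}-\av{N} = {{\rm Var}\,\lambda\over\E[\lambda]} .
\label{fake}
\ee
For $\lambda\simeq100$ and a spread of 10\,\%, this is one pair, so that geometry
alone imitates complete regeneration.

\medskip

To remove $G_t$, we count in each event also some {\sl control probes}, with
multiplicities $H_1,\ldots,H_r$. These can be isolated photons or hard hadrons
from scatterings without charm, each scattering being counted at most once. For
bottomonium, prompt charm can serve. We require two things of them.

\medskip

(ii) {\sl At fixed $\omega$, the $H_j$ are Poisson variables with bounded means
$h_j(\omega)$, independent of each other, of the charm, and of what becomes of it.}

\smallskip

(iii) {\sl The mean charm number is some function of these means,
$\lambda=F(h_1,\ldots,h_r)$.}

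\medskip

The function $F$ need not be known, linear or even continuous. The controls thus
do not have to scale with the number of collisions; they may be shadowed or
quenched. We shall see that (iii) can be tested and cannot be weakened.

\medskip

For a multi-index $k=(k_1,\ldots,k_r)$, let
$H^{(k)}=\prod_j H_j(H_j-1)\cdots(H_j-k_j+1)$ and $h^k=\prod_jh_j^{k_j}$, so that
$\av{H^{(k)}}_\omega=h^k$. Taking all $k$ and $l$ of total degree at most $d$,
we form from the data two vectors and a matrix,
\be
u_k(t)=\av{N_\psi\,t^{N-1}H^{(k)}},\qquad
v_k=\av{H^{(k)}},\qquad
M_{kl}(t)=\av{t^N H^{(k+l)}} .
\label{data}
\ee
Their meaning becomes clear if we introduce for functions of $\omega$ the scalar
product $(A,B)_t=\E[AB/G_t]$. By (ii), the averages (\ref{data}) factorize at
fixed $\omega$, and eq.\ (\ref{tilt}) gives
\be
u_k=(\phi_t,h^k)_t,\qquad v_k=(G_t,h^k)_t,\qquad M_{kl}=(h^k,h^l)_t .
\label{gram}
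\ee
Hence $M$ is the Gram matrix of the monomials $h^k$. If some of these are
linearly dependent, we drop the redundant ones, so that $M$ is invertible. Let
$\Pi$ be the orthogonal projection onto the polynomials in $h$ of degree at most
$d$. Then $u^TM^{-1}v=(\Pi\phi_t,\Pi G_t)_t$. The quantity we want is
$\E[\phi_t]=(\phi_t,G_t)_t$, and therefore
\be
g\av{N}\,S(t)-u^TM^{-1}v=(\phi_t-\Pi\phi_t,\;G_t-\Pi G_t)_t .
\label{err}
\ee
So far we have not used (iii). It tells us that $G_t$ is a bounded function of
$h$. Since $h$ ranges over a bounded set, the polynomials are dense among the
square-integrable functions of $h$, and so $\|G_t-\Pi G_t\|_t\to0$ for
$d\to\infty$. On the other hand, $\|\phi_t-\Pi\phi_t\|_t\le\|\phi_t\|_t$ stays
bounded, however $\phi_t$ depends on $\omega$. By the Schwarz inequality, the
right side of eq.\ (\ref{err}) then tends to zero.

\medskip

This gives our main result. {\sl Under conditions (i)--(iii), for any binding
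dynamics, any distribution of geometries and all $0\le t\le1$,}
\be
\boxed{\;S(t)=\lim_{d\to\infty}\,{u(t)^T\,M(t)^{-1}\,v\over g\,\av{N}}\;}
\label{main}
\ee
The right side contains only measured averages. At $t=1$, the vector $v$ is the
first column of $M$, and we recover eq.\ (\ref{satz}). At $t=0$, we obtain the
survival probability $P$.

\medskip

The error at finite $d$ is also bounded by data. We have
$\|G_t\|_t^2=\E[G_t]=\av{(2-t)^N}$. For $\psi_n\le n$, eq.\ (\ref{phi}) gives
$\phi_t\le\lambda$ and hence $\|\phi_t\|_t^2\le\E[\lambda^2]=\av{N(N-1)}$. With or
without (iii), it follows that
\be
\left|\,g\av{N}\,S(t)-u^TM^{-1}v\,\right|^2 \le
\av{N(N-1)}\left[\av{(2-t)^N}-v^TM^{-1}v\right].
\ee
The removal of an unobserved common cause by inverting a matrix of proxy
correlations is an idea from statistics, due to Miao, Geng and Tchetgen Tchetgen
\cite{Miao}; errors of the product form (\ref{err}) are known there as double
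robustness \cite{Cui}. That method uses two conditionally independent proxies.
In our case, the factorial moments of one Poisson count play both roles.

\medskip

It is not necessary to detect all charm in an event. Let $q_a$ be half the number
of charm quarks and antiquarks in hadron $a$, so that $\sum_aq_a=N$. Suppose
the hadrons are detected independently, with known probabilities
$\epsilon_a\ge\epsilon_{\min}>0$. We then replace
\be
t^N\;\to\prod_{a~{\rm detected}}\left[1-{1-t^{q_a}\over\epsilon_a}\right].
\label{eff}
\ee
Averaged over detection, each hadron contributes the factor
$(1-\epsilon_a)+\epsilon_a-(1-t^{q_a})=t^{q_a}$, as required. Similarly,
$N_\psi t^{N-1}$ is replaced by a sum over the detected \J's, each weighted by
$1/\epsilon_\psi$ times the product (\ref{eff}) over the other hadrons. This is
the familiar binomial efficiency correction \cite{BK}. The controls need no
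correction, since independent losses leave them Poisson distributed.

\medskip

We now turn to condition (iii). For smooth nuclei, where only the impact
parameter varies, it holds for any control whose mean is strictly monotonic in
that parameter. With fluctuating nucleon positions and no shadowing, it holds for
any unquenched hard probe, since then $\lambda\propto h$. If shadowing is
polynomial in the local nuclear thickness \cite{EPS}, all hard rates are linear
combinations of finitely many overlap integrals. It then suffices that the
combination for charm lies in the span of those for the controls.

\medskip

One does not have to rely on such pictures. Set $t=1$, so that the scalar product
is simply $\E[AB]$, and define $w_k=\av{NH^{(k)}}=\E[\lambda h^k]$. Then
\be
\sigma_d^2\equiv\av{N(N-1)}-w^TM(1)^{-1}w=\E\big[(\lambda-\Pi\lambda)^2\big].
\label{test}
\ee
For $d\to\infty$, the projection $\Pi\lambda$ converges to the conditional mean
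$\E[\lambda|h]$. Hence {\sl (iii) holds if and only if $\sigma_d\to0$}. The test
involves only the controls and pairs of like-sign charm hadrons, and it can be
carried out before any quarkonium is analysed.

\medskip

If the test fails, no other analysis of the same counts can give $P$ for all
dynamics. To show this, we define
\be
\delta(\omega)=e^{-\lambda}-{\E[\lambda e^{-2\lambda}|h]\over\E[\lambda e^{-\lambda}|h]},
\ee
which satisfies $|\delta|\le1$ and $\E[\lambda e^{-\lambda}\delta\,|h]=0$. Consider
two dynamics which agree for $n\ge2$, and which have $\psi_1=g$ and
$\psi_1=g+\eta\,\delta$, respectively, with $0<\eta<\min(g,1-g)$. The probability
of an event with one pair, one \J~and control counts $m_j$ is
\be
\E\Big[\lambda e^{-\lambda}\,\psi_1\prod_j e^{-h_j}{h_j^{m_j}\over m_j!}\Big].
\ee
The term in $\delta$ drops out on averaging at fixed $h$. The same is true for one
pair and no \J, and so the two dynamics give the same joint distribution of $N$,
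$N_\psi$ and all $H_j$. Their survival probabilities differ by
$\eta\,\E[\lambda\delta]/(g\,\E[\lambda])$, where
\be
\E[\lambda\delta\,|h]=
{\E[\lambda e^{-\lambda}|h]^2-\E[\lambda|h]\;\E[\lambda e^{-2\lambda}|h]
\over\E[\lambda e^{-\lambda}|h]}\le0
\ee
by the Schwarz inequality. Equality requires $\lambda$ to be constant at the
given $h$. If (iii) fails, we thus have $\E[\lambda\delta]<0$, and the two values
of $P$ are different. {\sl Given (i) and (ii), condition (iii) is therefore
necessary as well as sufficient for the counts to determine $P$ whatever the
dynamics.} In particular, \J--charm number correlations without controls are
insufficient as soon as $\lambda$ fluctuates.

\medskip

Complete independence of the dynamics has a statistical price. Two dynamics with
$\psi_1=0$ and $\psi_1=g$, but otherwise equal, have $P=0$ and $P=1$. They can be
made to differ only in a fraction $g\,\E[\lambda e^{-\lambda}]$ of the events, and
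no method can tell them apart with much fewer events than the inverse of this
number. That is a mild restriction for $\lambda$ of order one, as for bottom in
light nuclei. For charm in central $Pb$--$Pb$ collisions, it rules out a direct
measurement at $t=0$. There one has to measure near $t=1$ and use a limit on the
number of scatterings which cooperate in forming one \J. The first step is the slope,
\be
f\equiv{S'(1)\over S(1)} .
\ee
At fixed medium, the \J~yield varies locally as the power $1+f$ of the charm
abundance.

\medskip

To obtain $f$, we differentiate the second relation in eq.\ (\ref{tilt}) at $t=1$
and average over $\omega$. This gives
\be
\av{N_\psi(N-1)}=\E[\lambda\phi_1]+f\,\av{N_\psi}.
\ee
The first term on the right is the geometric background. Projecting as before,
with $u$ and $M$ taken at $t=1$, we have
$\E[\lambda\phi_1]=u^TM^{-1}w+\E[(\lambda-\Pi\lambda)(\phi_1-\Pi\phi_1)]$. The
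measured quantity
\be
f_d={\av{N_\psi(N-1)}-u^TM^{-1}w\over\av{N_\psi}}
\label{fd}
\ee
therefore satisfies
\be
|f_d-f|\le\sigma_d\;{\E[(\phi_1-\Pi\phi_1)^2]^{1/2}\over\E[\phi_1]} .
\label{ferr}
\ee
The last factor is at most the relative spread of the mean \J~yield within the
centrality class. Under (iii), $f_d\to f$ for any dynamics, and $f_d=f$ exactly if
$F$ is a polynomial of degree at most $d$. For one control and $d=1$,
eq.\ (\ref{fd}) reads
\be
f_1={1\over\av{N_\psi}}\left[{\rm Cov}(N_\psi,N)-
{{\rm Cov}(N_\psi,H)\,{\rm Cov}(N,H)\over{\rm Var}\,H-\av{H}}\right]-1 .
\label{f1}
\ee
The bracket is a partial covariance with the counting noise removed, of the kind
used by Olszewski and Broniowski for multiplicity correlations \cite{OB}. Since
eq.\ (\ref{fd}) is linear in $N$, one charm hadron at a time is correlated with
the \J. No angular structure is needed, so that the signal persists when the charm
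is fully thermalized.

\medskip

Kinetic and statistical descriptions commonly neglect the small depletion of open
charm by charmonium formation. A \J~then involves at most two scatterings, and
\be
\psi_n=a(\omega)\,n+b(\omega)\,n(n-1),
\label{two}
\ee
with a diagonal coefficient $a$ and an off-diagonal coefficient $b$. We leave both
arbitrary. Eq.\ (\ref{phi}) now gives $\phi_t=a\lambda+t\,b\lambda^2$. Hence $S(t)$
is linear, $f$ is precisely the off-diagonal fraction of the observed \J's, and
\be
\boxed{\;P=(1-f)\,S\;}
\label{lin}
\ee
Eqs.\ (\ref{fd}) and (\ref{lin}) separate survival from regeneration without any
input for dissociation rates, charm diffusion, temperature or volume. The
calibration of \cite{Satz} is the special case $f=0$.

\medskip

For general dynamics, an integration by parts gives
\be
P=(1-f)\,S+\int_0^1 dt\;t\,S''(t),
\ee
so that eq.\ (\ref{lin}) becomes an upper limit if competition for charm quarks
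makes $S(t)$ concave. The size of the remainder can be seen in the law of mass
action for large $N$. There the hidden charm fraction $x$ obeys
$x=\kappa N(1-x)^2$, with constant $\kappa$, and $S$ is proportional to $x$. It follows
that $P=0$ and $f=(1-x)/(1+x)$. In this case eq.\ (\ref{lin}) is too large by
$2xS/(1+x)$, which is less than 4\,\% of $S$ for $x=0.02$.

\medskip

Up to here, $N$ referred to all charm species and all of phase space, as in
\cite{Satz}. For two-body formation, this can be relaxed. Let $\xi$ describe the
history of one pair in the medium, and let the histories at fixed $\omega$ form a
Poisson process of intensity $\mu$. The quark of $\xi$ binds with the antiquark of
another pair $\xi'$ with probability $\beta(\xi,\xi')$. Let $z(\xi)$ and
$\bar z(\xi)$ be one if the quark or antiquark, when left unbound, ends in a hadron
that we count, and zero otherwise. Let $N_A$ be half the number of counted
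hadrons, and $\lambda_A$ its mean at fixed $\omega$.

\medskip

By the Mecke equation \cite{LP}, if we sum over the choices of one or two distinct
points of a Poisson process, the chosen points are integrated with $\mu$, while
the remaining ones form the same Poisson process as before. These remaining pairs
contribute $\lambda_A$ for each \J. A diagonal \J~adds nothing to this, and an
off-diagonal one adds its two partners. Thus
\be
\av{N_\psi N_A}_\omega=\lambda_A\,\phi_1+{1\over2}\int d\mu(\xi)\,d\mu(\xi')\,
\beta(\xi,\xi')\,[\bar z(\xi)+z(\xi')] .
\ee
We now use $N_A$ in place of $N-1$ in eq.\ (\ref{fd}) and in place of $N$ in $w$, and
we require (iii) for $\lambda_A$. The first term is then subtracted as before,
and the result is
\be
f_A=\alpha f,\qquad\hbox{hence}\qquad P\le(1-f_A)\,S,
\ee
where $\alpha\le1$ is the mean probability for a partner to be counted. Any
acceptance thus gives an upper limit on $P$, and the limit is attained when all
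partners are included.

\medskip

If, in addition, all quarks are counted independently and with the same
probability, then $\alpha$ follows from double tagging, that is, from the integral
of the charm balance function \cite{BDP,Basu}. For $n$ counted charm and $\bar n$
counted anticharm hadrons, we then have
\be
\av{n}=\alpha\av{N},\qquad \av{n\bar n}-\av{n(n-1)}=\alpha^2\av{N},
\ee
for any distribution of $N$. This fixes both $\alpha$ and $\av{N}$. One then does
not need the universal fragmentation fractions used in \cite{Satz}, which have
since been found to depend on the collision system \cite{frag}.

\medskip

The statistics needed for the slope grow only as a power of $\lambda$. For a rough
estimate, take a narrow centrality class, a uniform charm detection probability
$\epsilon\ll1$, and one control with $h\propto\lambda$. The main fluctuations per
trigger are those of the unrelated charm and of the control, with variances
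$\lambda/2\epsilon$ and $\lambda^2/h$. With $K$ observed \J's, the error is then
\be
\Delta f\simeq\left[{1\over K}\left({\lambda\over2\epsilon}+{\lambda^2\over h}\right)\right]^{1/2}.
\ee
For $\lambda=100$, $\epsilon=0.005$, $h=1$ and $K=10^7$, this is about $0.05$,
before combinatorial backgrounds. Such numbers exceed the samples of \cite{ALICE}
and call for a detector of large acceptance, such as ALICE~3 \cite{A3}.

\medskip

Two qualifications remain. First, one scattering can occasionally produce several
pairs. If scatterings with $\nu$ pairs have mean number $\lambda_\nu$, the weight
$t^N$ multiplies this by $t^\nu$, and $G_t$ becomes
$\exp\sum_\nu\lambda_\nu(1-t^\nu)$. The argument leading to eq.\ (\ref{main}) is
unchanged if each $\lambda_\nu$ is a function of $h$. At $t=0$, the expression
$u^TM^{-1}v$ then gives $\E[\lambda_1\psi_1]$, and with $N$ in place of $N_\psi$ it
gives $\E[\lambda_1]$. Their ratio is to be divided by the same ratio in $pp$
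collisions. In the slope, a \J~produced together with a second pair in one
scattering would look off-diagonal, and the $pp$ value of $f$ tests how often this
occurs. Second, $P$ contains all nuclear effects on a single pair, including
break-up in cold matter and changes of its initial kinematics. To isolate the hot
medium, one still needs the $pA$ measurements called for in \cite{Satz}.

\medskip

Our purpose was to find a calibration which retains its meaning when many heavy
quark pairs are present. The ratio of hidden to open charm turns out to be one
point on a curve $S(t)$, all of which is fixed by the data, and the survival
probability is its intercept. We have analysed no data here; the required
correlations have yet to be measured. The first step is the test (\ref{test}), and
the second is the slope (\ref{fd}) at low transverse momentum. Together, they can
decide whether the large \J~yield at the LHC is due to pairs which stayed
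together or to quarks which found new partners.

\end{document}
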